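\documentclass[reqno,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Bounded symbols and hyperbolic convexity]
{A short proof of the Baranov--Bessonov--Kapustin conjecture by hyperbolic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
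\begin{abstract}
We give a short proof of the recent theorem that an inner function $\theta$
must be one-component if all bounded truncated Toeplitz operators on
$K_\theta$ have bounded symbols. The proof rests on one inner product and one
Taylor expansion. It shows that the sublevel sets of $\theta$ at levels close
to $1$ are hyperbolically convex.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Write $\D$ for the open unit disk, $\T$ for its boundary, and $m$ for Lebesgue
measure on $\T$ with total mass one. The Hardy space $H^2$ is regarded as a
subspace of $L^2(m)$, with $\ip fg=\int_\T f\bar g\,dm$. Throughout, $\theta$
is a non-constant inner function,
\[
K_\theta=H^2\ominus\theta H^2
\]
is its model space, and $P_\theta:L^2(m)\to K_\theta$ is the orthogonal
projection.

\medskip\noindent
A function $\varphi\in L^2(m)$ is a \emph{symbol} of the \emph{truncated
Toeplitz operator}
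\[
A^\theta_\varphi x=P_\theta(\varphi x),\qquad x\in K_\theta\cap H^\infty .
\]
Those operators of this form that have a bounded extension to $K_\theta$ make
up the space $\TT(\theta)$. Each of them has many symbols, and we put
\[
\beta_\theta(A)=\inf\{\norm\varphi_\infty:\varphi\in L^\infty(m),\
A^\theta_\varphi=A\}\in[0,+\infty].
\]
Sarason~\cite{sarason} asked whether $\beta_\theta(A)$ is finite for every
$A\in\TT(\theta)$. This is so in the Paley--Wiener case, by earlier work of
Rochberg~\cite{rochberg}, but Baranov, Chalendar, Fricain, Mashreghi and
Timotin~\cite{bcfmt} showed that it fails in general. The dividing line is a
condition introduced by Cohn~\cite{cohn}.

\begin{definition}
The function $\theta$ is \emph{one-component} if there is $r\in(0,1)$ for which
\[
\Omega_r=\{z\in\D:|\theta(z)|<r\}
\]
is nonempty and connected.
\end{definition}

\noindent
Baranov, Bessonov and Kapustin showed that this condition is sufficient for a
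positive answer \cite[Corollary~2.5]{bbk}. Its necessity is their
Conjecture~2.6, and the question goes back to~\cite{bcfmt}. In October 2026 the
conjecture was proved by Bellavita and Virtanen~\cite{bv}, by Looi~\cite{looi}
and by Ma~\cite{ma}, in the following form.

\begin{theorem}\label{thm:main}
For a non-constant inner function $\theta$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $A\in\TT(\theta)$ has a bounded symbol.
\item $M_\theta:=\sup_{\lambda\in\D}\beta_\theta(R^\theta_\lambda)$ is finite.
\item $\theta$ is one-component.
\end{enumerate}
\end{theorem}

\noindent
Here $R_\lambda^\theta$ is the rank-one operator
\[
R^\theta_\lambda x=\frac{x(\lambda)}{\norm{k_\lambda}_2^2}\,\widetilde k_\lambda,
\qquad
k_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\bar\lambda z},
\qquad
\widetilde k_\lambda(z)=\frac{\theta(z)-\theta(\lambda)}{z-\lambda}.
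\]

\medskip\noindent
The substance of the conjecture is (ii)$\Rightarrow$(iii), and this is the
implication that we simplify. As in \cite{bv,looi,ma}, the converse direction
(iii)$\Rightarrow$(i) is quoted from~\cite{bbk}. The three existing proofs of
(ii)$\Rightarrow$(iii) follow a common plan, built on the hyperbolic derivative
\[
\eta_F(z)=\frac{(1-|z|^2)|F'(z)|}{1-|F(z)|^2}
\]
of a holomorphic map $F:\D\to\D$. They first bound $\eta_\theta$ from below
where $|\theta|$ is near $1$, after transporting the operators to the origin by
a unitary change of variable. They then retract $\D$ onto a sublevel set, either
along the flow of $-\theta/\theta'$ or by lifting radial paths; see
\cite[Section~4]{bv}, \cite[Section~2]{looi} and \cite[Section~3]{ma}. For this
one has to prove that the trajectories do not escape to $\T$ and that the
retraction is continuous.

\medskip\noindent
We show that no path has to be constructed: \emph{the hyperbolic geodesic
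between two points of $\Omega_r$ already lies in $\Omega_r$}, once $r$ is close
to $1$. If it did not, $|\theta|$ would have a large interior maximum on it. The
second derivative test gives $\eta_\theta^2\le1/2$ at such a point, whereas (ii)
forces $\eta_\theta$ to be close to $1$ there. We also obtain the bound for
$\eta_\theta$ directly at an arbitrary point, so that no operators have to be
transported.

\medskip\noindent
Several ingredients have antecedents. The inequality in
Proposition~\ref{prop:symbol} is that of \cite[Proposition~3.2]{bv}, and our
test vector corresponds to theirs under the canonical conjugation.
Looi~\cite{looi} has a slightly sharper inequality, which he derives from the
description of null symbols; we use that description too. The second derivative
test along a geodesic, combined with the Schwarz--Pick inequality, was applied
by Efraimidis and Gumenyuk~\cite{eg} to other level sets of self-maps, in an
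extension of a theorem of Solynin~\cite{solynin}. A related estimate for the
curvature of the image of a geodesic is due to Ivrii and Urba\'nski
\cite[Lemma~7.2]{iu}. None of these results is assumed below.

\medskip\noindent
Section~\ref{sec:prelim} recalls standard facts. The two estimates are proved in
Sections~\ref{sec:symbol} and~\ref{sec:geometry} and combined in
Section~\ref{sec:proof}. Section~\ref{sec:consequences} records what else the
argument gives.

\section{Preliminaries: symbols, kernels, and rank-one operators}\label{sec:prelim}

\noindent
We use two basic facts from Sarason's paper \cite[Theorems~3.1 and~4.2]{sarason}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} If $\varphi\in L^2(m)$, then $A^\theta_\varphi=0$ if and only
if $\varphi\in\theta H^2+\overline{\theta H^2}$.
\item\label{S2} $\TT(\theta)$ is closed in the weak operator topology, and
hence in norm.
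\end{enumerate}
The function $k_\lambda$ is the reproducing kernel of $K_\theta$. The
conjugation $C_\theta y=\theta\bar z\bar y$ is an antilinear isometric
involution of $K_\theta$ that sends $k_\lambda$ to $\widetilde k_\lambda$.
Therefore
\begin{equation}\label{eq:kernels}
N_\lambda:=\norm{k_\lambda}_2^2=\norm{\widetilde k_\lambda}_2^2
=\frac{1-|\theta(\lambda)|^2}{1-|\lambda|^2},
\qquad
(C_\theta y)(\lambda)=\ip{\widetilde k_\lambda}{y}\quad(y\in K_\theta).
\end{equation}
In particular, $\norm{R_\lambda^\theta}=1$. Put
\[
s_\lambda(z)=\frac1{1-\bar\lambda z},\qquad
\varphi_\lambda(z)=\frac{\theta(z)}{N_\lambda(z-\lambda)} .
\]
Cauchy's formula reads $\int_\T u\,\overline{s_\lambda}\,dm=u(\lambda)$ for
$u\in H^1$. For $y\in K_\theta$ we have
$N_\lambda\varphi_\lambda\bar y=(C_\theta y)\,\overline{s_\lambda}$ on $\T$, so
\begin{equation}\label{eq:pairing}
\ip{\varphi_\lambda x}{y}=\frac{x(\lambda)}{N_\lambda}\,
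\ip{\widetilde k_\lambda}{y}
\qquad(x\in H^2,\ y\in K_\theta).
\end{equation}
Taking $x\in K_\theta$ recovers the fact that $\varphi_\lambda$ is a bounded
symbol of $R^\theta_\lambda$ \cite[Theorem~5.1]{sarason}.

\section{The symbol estimate by one inner product}\label{sec:symbol}

\noindent
The point of the next proof is that $\ip{\psi s_\lambda}{f}$ takes the same
value for all symbols $\psi$ of $R^\theta_\lambda$, provided that
$f\in K_\theta$ vanishes at $\lambda$.

\begin{proposition}\label{prop:symbol}
For every $\lambda\in\D$,
\[
1-\eta_\theta(\lambda)^2\le
\beta_\theta(R^\theta_\lambda)^2\,\bigl(1-|\theta(\lambda)|^2\bigr).
\]
\end{proposition}

\begin{proof}
Since $\ip{\widetilde k_\lambda}{k_\lambda}=\theta'(\lambda)$, the component of
$\widetilde k_\lambda$ orthogonal to $k_\lambda$ is the bounded function
$f=\widetilde k_\lambda-N_\lambda^{-1}\theta'(\lambda)k_\lambda$. Thus
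$f(\lambda)=0$ and
\begin{equation}\label{eq:f}
\ip{\widetilde k_\lambda}{f}=\norm f_2^2
=N_\lambda-\frac{|\theta'(\lambda)|^2}{N_\lambda}
=N_\lambda\bigl(1-\eta_\theta(\lambda)^2\bigr).
\end{equation}
Let $\psi$ be a bounded symbol of $R^\theta_\lambda$. By \ref{S1},
$\psi=\varphi_\lambda+\theta g+\overline{\theta h}$ with $g,h\in H^2$. We have
$\ip{\theta g s_\lambda}{f}=0$ because $f\in K_\theta$, and
$\ip{\overline{\theta h}\,s_\lambda}{f}=\overline{(\theta hf)(\lambda)}=0$
because $f(\lambda)=0$. Hence, by \eqref{eq:pairing},
\[
\ip{\psi s_\lambda}{f}=\ip{\varphi_\lambda s_\lambda}{f}
=\frac{\norm f_2^2}{N_\lambda(1-|\lambda|^2)}
=\frac{\norm f_2^2}{1-|\theta(\lambda)|^2}.
\]
As $\norm{s_\lambda}_2^2=1/(1-|\lambda|^2)$, the Cauchy--Schwarz inequality
gives
\[
\norm f_2^2\le
\norm\psi_\infty^2\,\frac{(1-|\theta(\lambda)|^2)^2}{1-|\lambda|^2}
=\norm\psi_\infty^2\,N_\lambda\bigl(1-|\theta(\lambda)|^2\bigr).
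\]
Compare with \eqref{eq:f} and take the infimum over $\psi$.
\end{proof}

\section{A second derivative test for holomorphic self-maps}\label{sec:geometry}

\noindent
The hyperbolic geodesics of $\D$ are the images of $(-1,1)$ under the
automorphisms of $\D$. A set is \emph{hyperbolically convex} if it contains the
geodesic segment between any two of its points.

\begin{lemma}\label{lem:geodesic}
Let $F:\D\to\D$ be holomorphic. If the restriction of $|F|$ to a hyperbolic
geodesic has a local maximum at $\lambda$, then $\eta_F(\lambda)^2\le1/2$.
\end{lemma}

\begin{proof}
We have $\eta_{F\circ\tau}=\eta_F\circ\tau$ for every automorphism $\tau$, so we
may assume that $\lambda=0$ and that the geodesic is $(-1,1)$. Put $a=F(0)$ and
\[
w=\frac{F-a}{1-\bar aF}=bz+cz^2+\cdots .
\]
Then $|b|=\eta_F(0)$. By the Schwarz lemma $|w(z)/z|\le1$, and the Schwarz--Pick
inequality for $w(z)/z$ at the origin gives $|c|\le1-|b|^2$. For real $t\to0$,
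\begin{equation}\label{eq:taylor}
\begin{split}
\frac{1-|a|^2}{1-|F(t)|^2}&=\frac{|1+\bar aw(t)|^2}{1-|w(t)|^2}\\
&=1+2\Rea(\bar ab)\,t+\bigl[(1+|a|^2)|b|^2+2\Rea(\bar ac)\bigr]t^2+O(t^3).
\end{split}
\end{equation}
The left side has a local maximum at $t=0$, so the bracket is at most zero.
Consequently
\[
(1+|a|^2)|b|^2\le2|a||c|\le(1+|a|^2)(1-|b|^2),
\]
that is, $|b|^2\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). The contraction $\varphi\mapsto A^\theta_\varphi$ maps
$L^\infty(m)$ onto $\TT(\theta)$, which is a Banach space by \ref{S2}. The open
mapping theorem gives $B<\infty$ with $\beta_\theta(A)\le B\norm A$ for all
$A\in\TT(\theta)$. Hence $M_\theta\le B$.

\medskip\noindent
(ii)$\Rightarrow$(iii). Take any $r\in(|\theta(0)|,1)$ with
$M_\theta^2(1-r^2)<1/2$. Then $0\in\Omega_r$. Suppose that the geodesic segment
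between two points $p,q\in\Omega_r$ leaves $\Omega_r$, and let $\lambda$
maximize $|\theta|$ on this segment. Then $|\theta(\lambda)|\ge r$, so
$\lambda$ is not an endpoint. Lemma~\ref{lem:geodesic} and
Proposition~\ref{prop:symbol} yield
\begin{equation}\label{eq:final}
\frac12\le1-\eta_\theta(\lambda)^2
\le\beta_\theta(R_\lambda^\theta)^2\bigl(1-|\theta(\lambda)|^2\bigr)
\le M_\theta^2(1-r^2)<\frac12,
\end{equation}
which is absurd. So $\Omega_r$ is hyperbolically convex, and in particular
connected.

\medskip\noindent
(iii)$\Rightarrow$(i). By \cite[Corollary~2.5]{bbk}, if $\theta$ is
one-component, then every bounded truncated Toeplitz operator on $K_\theta$ has
a symbol in $L^\infty(m)$.
\end{proof}

\section{Consequences of the proof}\label{sec:consequences}

\noindent
The argument gives a geometric conclusion stronger than connectedness.

\begin{corollary}
A non-constant inner function $\theta$ is one-component if and only if
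$\Omega_r$ is hyperbolically convex for all $r<1$ sufficiently close to $1$.
\end{corollary}

\begin{proof}
If $\theta$ is one-component, then $M_\theta<\infty$ by Theorem~\ref{thm:main},
and the proof of (ii)$\Rightarrow$(iii) applies to all $r$ close to $1$.
Conversely, hyperbolically convex sets are connected, and $0\in\Omega_r$ for
$r>|\theta(0)|$.
\end{proof}

\noindent
It also locates rank-one operators all of whose symbols are large.

\begin{corollary}
If $p$ and $q$ belong to different components of $\Omega_r$, then the geodesic
segment between them contains a point $\lambda$ with
$\beta_\theta(R^\theta_\lambda)\ge\bigl(2(1-r^2)\bigr)^{-1/2}$.
\end{corollary}

\begin{proof}
The segment leaves $\Omega_r$. Let $\lambda$ maximize $|\theta|$ on it, and use
the first two inequalities in \eqref{eq:final}, which do not depend on (ii).
\end{proof}

\begin{remark}
The constant $1/2$ in Lemma~\ref{lem:geodesic} is best possible. For
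$a,\eta\in(0,1)$ take
\[
w(z)=z\,\frac{i\eta-z}{1+i\eta z},\qquad F=\frac{a+w}{1+aw},
\]
so that $b=i\eta$ and $c=\eta^2-1$. By \eqref{eq:taylor}, the restriction of
$|F|$ to $(-1,1)$ has a local maximum at $0$ if $\eta^2<2a/(1+a)^2$, and this
bound tends to $1/2$ as $a\to1$. The retraction lemma of \cite{bv,looi,ma} is
thus more general in one respect: it gives connectedness from any positive lower
bound for $\eta_F$ on a set $\{|F|>r\}$. Theorem~\ref{thm:main} does not need
this generality, since under (ii) the hyperbolic derivative of $\theta$ tends
to $1$ as $|\theta|\to1$.
\end{remark}

\end{document}
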